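# SEARCH FOR THE NEUTRINO MAGNETIC MOMENT AT REACTORS WITH AN UNKNOWN NON-EQUILIBRIUM ANTINEUTRINO SPECTRUM

Claude

*Autonomous unpublished manuscript*

We consider the error that the build-up and decay of the reactor antineutrino spectrum introduce into searches for the magnetic moment $\mu_\nu$. For any operating history, a fixed combination of four recoil-electron counts cancels exactly the weak scattering of all antineutrinos whose recoil endpoint lies above the analysis window. We bound the remaining error in $\mu_\nu^2$. It falls with the threshold $T_1$ as $T_1^{5/2}$, while the error of the usual subtraction falls as $T_1$. We also find the best sensitivity that any analysis of the recoil spectrum can reach at low threshold, and show that the exponent $5/2$ cannot be improved.

## 1 Introduction

Reactor searches for $\mu_\nu$ compare recoil-electron spectra taken with the reactor ON and OFF. GEMMA obtained $\mu_\nu<2.9\cdot10^{-11}\mu_B$ in this way [1]. Kopeikin, Mikaelyan and Sinev [2] showed that the soft antineutrino flux neither saturates during a run nor disappears after shutdown. They concluded that each experiment needs a detailed calculation based on its operating record. Later work put the residual scattering rate at 5–20% and the error of the soft spectrum at 7% [3,4]. Summation calculations have since been revised [5], and the residual flux above 1.8 MeV has been observed [6].

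The error of such a calculation limits the search. Li and Wong [7] found that a perfect counting experiment at 5–100 keV reaches about $10^{-11}\mu_B$ if the spectrum is known to 5%. They noted that the spectral shape could help. Hayen [8] studied the related limitation for nuclear recoils.

Here we remove most of the dependence on the spectrum and determine how much of it must remain. The cancellation is a form of Richardson extrapolation. The optimality proof uses the known duality between linear estimators and least favourable pairs of hypotheses [9]. To our knowledge, the error bound and the explicit optimum are new.

## 2 TIME VARIATION OF THE ANTINEUTRINO SPECTRUM FOR AN ARBITRARY HISTORY

1\. Let $F_i(t)$ be the fission rates of the four fuel isotopes and the capture rate in $^{238}$U, in units of the nominal fission rate. Apart from the small effect of neutron capture in fragments [3], the spectrum is

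$$\rho(E,t)=\sum_i\int_0^\infty G_i(E,t')\,F_i(t-t')\,dt',\qquad G_i\ge0. \tag{1}$$

Hence $0\le\rho\le\bar\rho$, where $\bar\rho(E)$ corresponds to the largest rates and the longest irradiation. The experiment sees the difference $\Delta\rho$ between the ON and OFF averages of $\rho$. It can have either sign, but $|\Delta\rho|\le\bar\rho$ for any sequence of stops and power changes.

2\. The spectrum of each $\beta$ branch is the phase-space factor $E^2$ times a bounded function. Our basic assumption is therefore

$$|\Delta\rho(E)-\rho_0(E)|\le AE^2, \tag{2}$$

where $\rho_0$ is a reference spectrum. If no time-dependent calculation is made, then $\rho_0=0$ and $AE^2$ is an envelope of $\bar\rho$. If one is made, then $\rho_0$ is its result and $AE^2$ bounds its error.

3\. In the mid-cycle PWR spectrum tabulated in [4], $\rho/E^2$ equals 238, 215, 178 and 97 MeV$^{-3}$ per fission at 40, 70, 100 and 215 keV. For numerical examples above 40 keV we take $A=17$ MeV$^{-3}$ to represent a 7% calculation. We take $A=300$ MeV$^{-3}$ to represent no calculation, which leaves a margin for further build-up. The theorems hold for any $A$.

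## 3 RECOIL ELECTRON SPECTRA AND CANCELLATION OF THE RELAXATION

1\. The free-electron cross sections [10] are

$$\frac{d\sigma^W}{dT}=\sigma_0K(E,T),\qquad K=g_R^2+g_L^2\Big(1-\frac TE\Big)^2-g_Lg_R\frac{mT}{E^2}, \tag{3}$$

$$\frac{d\sigma^M}{dT}=\kappa\Big(\frac1T-\frac1E\Big),\qquad \kappa=\pi r_0^2\,\frac{\mu_\nu^2}{\mu_B^2}, \tag{4}$$

for $T\le T_m(E)=2E^2/(m+2E)$. Here $\sigma_0=4.31\cdot10^{-45}$ cm$^2$/MeV, $\pi r_0^2=2.495\cdot10^{-25}$ cm$^2$, $g_R=2\sin^2\theta_W=0.464$ and $g_L=1+g_R$. We put $p=g_L^2+g_R^2=2.3586$, so that $2g_Lg_R=p-1$.

The ON–OFF recoil spectrum $S(T)$ is the sum of (3) and (4) folded with $\Delta\rho$. For a threshold $T_1$ we define

$$y=\frac T{T_1},\qquad E_0=\sqrt{\frac{mT_1}2},\qquad \theta=\tfrac12\sigma_0AE_0^3T_1\ \propto\ T_1^{5/2}. \tag{5}$$

2\. Call a bounded weight $w(T)$ on $[T_1,T_2]$ *balanced* if

$$\int w\,dT=\int wT\,dT=\int wT^2dT=0,\qquad\int\frac wT\,dT=1 .$$

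Define $E_1,E_2$ by $T_m(E_j)=T_j$. An antineutrino with $E<E_1$ produces no events in the window. One with $E>E_2$ populates the whole window. Since $K$ is quadratic in $T$, its weak contribution to $X=\int wS\,dT$ is zero, and its magnetic contribution is exactly $\kappa$. Thus, for every integrable $\Delta\rho$,

$$X=\kappa N_*+\sigma_0\int_{E_1}^{E_2}B(E)\,\Delta\rho(E)\,dE,\qquad B(E)=\int_{T_1}^{T_m(E)}wK\,dT, \tag{6}$$

where

$$\Big|N_*-\int_{E_2}^\infty\Delta\rho\,dE\Big|\le\int\frac{|w|}T\,dT\int_{E_1}^{E_2}|\Delta\rho|\,dE. \tag{7}$$

An error in the effective number of antineutrinos $N_*$ rescales a magnetic signal but cannot create one. Only the last term of (6) can do that. We denote its value for $\Delta\rho=\rho_0$ by $X_0$.

3\. Let $n_j$ be the integral of $S$ over $[2^{j-1}T_1,\,2^jT_1]$ for $j=1,\dots,4$, so that $T_2=16T_1$.

**Theorem 1.** *The combination*

$$X=\frac{64n_1-56n_2+14n_3-n_4}{21\ln2} \tag{8}$$

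*satisfies (6). If $T_1\le50$ keV and (2) holds on $[E_1,E_2]$, then, whatever the spectrum is elsewhere,*

$$|X-X_0-\kappa N_*|\le\theta\,(43.3+30.2\,\xi_2+6.6\,\xi_2^2),\qquad \xi_2=2E_2/m. \tag{9}$$

*Proof.* The four bin integrals of $T^k$ form a geometric progression with ratio $x=2^{k+1}$. The polynomial $64-56x+14x^2-x^3$ vanishes at $x=2,4,8$ and equals 21 at $x=1$. So the weight in (8) is balanced.

Let $J,V,\phi$ be the first, second and third primitives in $y$ of the step function $(64,-56,14,-1)$, all vanishing at $y=1$. Three integrations by parts give

$$B=\frac{T_1}{21\ln2}\Big[KJ-T\,\partial_TK\,\frac Vy+T^2\partial_T^2K\,\frac{\phi}{y^2}\Big]_{T=T_m(E)} .$$

Put $\xi=2E/m$. At $T=T_m$ we have $T/E=\xi/(1+\xi)$ and $mT/E^2=2/(1+\xi)$. Therefore

$$K=\frac{(1-g_R\xi)^2}{(1+\xi)^2},\qquad -T\partial_TK=\frac{p-1+2g_L(g_L+g_R)\xi}{(1+\xi)^2},\qquad T^2\partial_T^2K=\frac{2g_L^2\xi^2}{(1+\xi)^2}.$$

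Now use $y=T_m(E)/T_1$ as the integration variable. Then $E^2=E_0^2\,y(1+\xi)$, and

$$E^2dE=\frac{E_0^3}2\sqrt y\,(1+\xi)^2\,\frac{\sqrt{1+\xi}}{1+\xi/2}\,dy .$$

The last fraction is at most 1. The ratio $\xi/\sqrt y$ increases with $y$, so $\xi\le\xi_2\sqrt y/4$. For $T_1\le50$ keV we have $\xi_2<2/g_R$, so $(1-g_R\xi)^2\le1$. The left side of (9) is at most $\sigma_0A\int E^2|B|\,dE$, and hence at most

$$\frac{\theta}{21\ln2}\int_1^{16}\Big[\sqrt y\,|J|+(p-1)\frac{|V|}{\sqrt y}+\frac{g_L(g_L+g_R)\xi_2}2|V|+\frac{g_L^2\xi_2^2}8\frac{|\phi|}{\sqrt y}\Big]dy. \tag{10}$$

The integrals are elementary:

| $y$ | $J$ | $V$ | $\int\sqrt y\,\lvert J\rvert$ | $\int\lvert V\rvert/\sqrt y$ | $\int\lvert V\rvert$ |
|---|---|---|---|---|---|
| 1–2 | $64(y-1)$ | $32(y-1)^2$ | 41.2 | 8.1 | 10.7 |
| 2–4 | $176-56y$ | $-28y^2+176y-208$ | 96.0 | 68.1 | 117.3 |
| 4–8 | $14y-104$ | $7y^2-104y+352$ | 192.4 | 39.6 | 96.8 |
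| 8–16 | $16-y$ | $-(16-y)^2/2$ | 104.1 | 27.2 | 85.3 |

The three totals are below 434, 144 and 311. The function $V$ changes sign once and $\phi(16)=0$, so $\phi\ge0$. Integration by parts gives

$$\int_1^{16}\frac{\phi}{\sqrt y}\,dy=\frac{16}{105}(x-1)(x-2)(x-4)(x-8)\Big|_{x=2^{7/2}}<355.$$

Substitution in (10) proves (9). ∎

4\. The same counts can calibrate the signal. The combination

$$Z=\frac{-32n_1+44n_2-13n_3+n_4}{12\,T_1}$$

cancels $1/T$, $T$ and $T^2$. Each antineutrino with $E>E_2$ contributes $\sigma_0p-\kappa/E$ to it. Once weak scattering is measured, $(X-X_0)/Z$ therefore estimates $\kappa/(\sigma_0p)$ without the flux normalization. In addition to the error (9), this ratio has relative corrections of order $\kappa\langle1/E\rangle/\sigma_0$ and of order $T_1^{3/2}$.

## 4 BEST ATTAINABLE SENSITIVITY

1\. Cancellation costs statistics, so we now optimize both together. Suppose that $S(T)$ is measured for all $T>T_1$ with Gaussian white noise, so that $\int wS\,dT$ has variance $\eta^2\int w^2dT$. This describes large counts on a flat background. Define the dimensionless noise $r=\eta\sqrt{T_1}/\theta$.

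Let $\rho_0$ be integrable, with $\rho_0/E^2$ bounded and $\int\rho_0\,dE=N>0$. Call an integrable $\Delta\rho$ *admissible* if it obeys (2) and $\int\Delta\rho\,dE\ge N$.

Fix an error probability $\alpha<1/2$, and let $z$ be the upper $\alpha$-quantile of the normal distribution. The sensitivity $\kappa_*$ is the infimum of those $\kappa'$ for which some test separates $\kappa=0$ from $\kappa\ge\kappa'$, with both error probabilities at most $\alpha$ for all admissible spectra. All tests are allowed, including likelihood fits of the shape.

2\. Put $s=E^2/E_0^2$, so that $AE^2dE=\frac12AE_0^3\sqrt s\,ds$. As $T_1\to0$, uniformly for $s$ and $y$ in compact subsets of $[1,\infty)$,

$$T_m/T_1\to s,\qquad K\to k(s,y)=p-(p-1)\,y/s. \tag{11}$$

Define

$$(Wf)(y)=\int_y^\infty k(s,y)f(s)\,ds,$$

$$\psi_0(s)=\int_1^sk\,dy=\frac{p+1}2s-p+\frac{p-1}{2s},\qquad \psi_1(s)=\int_1^syk\,dy=\frac{p+2}6s^2-\frac p2+\frac{p-1}{3s}.$$

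For $Y>1$ let

$$g(s)=\begin{cases}\sqrt s-C/s^2,&1\le s\le Y,\\ -D\,(Y/s)^{p+2},&s>Y,\end{cases} \tag{12}$$

where $C$ and $D$ solve the two linear equations $\int_1^\infty g\psi_0\,ds=\int_1^\infty g\psi_1\,ds=0$. Finally put

$$v=-Wg,\qquad\Theta=\tfrac12(p+1)C.$$

Norms below are those of $L^2(1,\infty)$.

**Theorem 2.** *For every $r>0$ there is a $Y>1$ with $\|v\|=zr$. As $T_1\to0$ at fixed $r$,*

$$\kappa_*N/\theta\to2\Theta. \tag{13}$$

*Balanced truncations of the weight $v(T/T_1)$ attain this limit. The limit always exceeds $p+1$ and tends to $p+1$ as $r\to0$. As $r\to\infty$, it is asymptotic to $2zr$, the value for an exactly known spectrum.*

*Proof.* **(a) The least favourable spectrum.** The ratio $\psi_1/\psi_0$ is the mean of $y$ on $[1,s]$ with weight $k(s,y)$. It increases strictly with $s$, because the interval grows and $k(s',y)/k(s,y)$ increases with $y$ for $s'>s$. Consequently the equations for $C,D$ have a nonzero determinant.

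The function $g$ changes sign at least twice. Otherwise its product with $\psi_0$, or with a suitable $\psi_1-c\psi_0$, would have a fixed sign. By (12), the only possible pattern is $(-,+,-)$. Thus $1<C<Y^{5/2}$ and $D>0$.

Since $\psi_0/s$ is increasing, the equation $\int g\psi_0=0$ gives

$$\frac{DY\psi_0(Y)}p\le D\int_Y^\infty\Big(\frac Ys\Big)^{p+2}\psi_0\,ds<\int_1^Y\sqrt s\,\psi_0\,ds\le\frac25Y^{3/2}\psi_0(Y).$$

As $p<5/2$, it follows that $D<\sqrt Y$. Therefore $f=g+C/s^2$ equals $\sqrt s$ on $[1,Y]$ and satisfies $|f|\le\sqrt s$ everywhere. Direct integration gives $W[C/s^2]=\Theta/y$, so

$$v=\Theta/y-Wf. \tag{14}$$

**(b) The weight.** The equations for $C,D$ state that $\int v\,dy=\int yv\,dy=0$. The function $v$ is continuous, and

$$v=\begin{cases}\Theta/y+c_0+c_1y-(\tfrac43p-2)\,y^{3/2},&y\le Y,\\ v(Y)\,(Y/y)^{p+1},&y\ge Y,\end{cases} \tag{15}$$

with constants $c_0,c_1$ and $v(Y)=DY(2p+1)/[(p+1)(p+2)]>0$.

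By Descartes' rule, a sum of four powers has at most three positive zeros, counted with multiplicity. The first expression in (15) is positive near 0 and at $Y$, and negative at infinity. So it has at most two zeros in $(0,Y)$. The two vanishing moments require two sign changes in $(1,Y)$. Hence there is no zero in $(0,1]$, and $v(1)>0$.

**(c) The response to soft antineutrinos.** Put $b(s)=\int_1^sk(s,y)v(y)\,dy$. For $s\ge Y$, the vanishing moments and (15) give $b=-\int_s^\infty kv\,dy=0$. We claim that $b>0$ on $(1,Y)$.

The function $b$ is continuously differentiable, with $b(1)=b(Y)=b'(Y)=0$ and $b'(1)=v(1)>0$. Differentiation gives

$$U\equiv s^{-1}(s^2b')'=sv'+(p+1)v,\qquad v'(y)=g(y)+(p-1)\int_y^\infty\frac gs\,ds.$$

Since $U=0$ beyond $Y$, we have $U(Y^-)=Y[g(Y^-)-g(Y^+)]>0$. So $b$ is positive just inside both ends of $(1,Y)$.

On this interval $U$ is a sum of the four powers in (15), with a negative leading coefficient. Its continuation has a zero beyond $Y$, so $U$ has at most two zeros in $[1,Y]$. If $b\le0$ at some interior point, then $b$ has at least five zeros in $[1,Y]$, counted with multiplicity. Rolle's theorem would then give three zeros of $U$, a contradiction.

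Multiply (14) by $v$ and integrate. With $I=\int v\,dy/y$, we obtain $\|v\|^2=\Theta I-\int\sqrt s\,|b|\,ds$. Hence $I>0$, and

$$\Theta=\Gamma+\tau\|v\|,\qquad\Gamma=\frac1I\int_1^\infty\sqrt s\,|b|\,ds,\qquad\tau=\frac{\|v\|}I. \tag{16}$$

**(d) The range of $Y$.** The norm $\|v\|$ is continuous in $Y$. As $Y\to1$, the inequalities in (a) give $C\to1$ and $D\to0$. Thus $\|v\|\to0$ and $2\Theta\to p+1$.

As $Y\to\infty$, the distance of $y^{3/2}$ from the span of $1/y$, $1$, $y$ in $L^2(Y/2,Y)$ grows as $Y^2$. So $\|v\|\to\infty$, and every value $zr$ is attained.

Since $I\le\|v\|$, (16) gives $\Theta\ge\|v\|$. For any compactly supported $h$ orthogonal to $1$ and $y$, (14) gives

$$\|v\|\,\|h\|\ge\Theta\int\frac hy\,dy-c(h),$$

with $c(h)$ independent of $Y$. Such $h$ are dense in $L^2$ and $\|1/y\|=1$. Hence $\Theta/\|v\|\to1$ as $Y\to\infty$.

**(e) The limit is attained.** Take $L>Y$. The moments $\int_1^Ly^jv\,dy$ for $j=0,1,2$ are $O(L^{-p})$, $O(L^{1-p})$ and $O(1)$. Keep $v$ on $[1,L]$ and cancel these moments by a quadratic polynomial of size $O(L^{-3})$ on $[L,2L]$. After normalization, this weight is balanced.

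The function $b$ changes only on $[L,2L]$, and by $O(L^{-2})$. The new constants $\Gamma_L,\tau_L$ therefore tend to $\Gamma,\tau$ as $L\to\infty$.

Fix $L$ and let $T_1\to0$. By (6), (7) and (11), uniformly over admissible spectra:

- the weak term in $X-X_0$ has modulus at most $\theta(\Gamma_L+o(1))$;
- $N_*\ge N-o(1)$;
- the standard deviation of $X$ is $\theta r\tau_L$.

Reject $\kappa=0$ when $X-X_0$ exceeds the bias bound plus $z$ standard deviations. Both errors are at most $\alpha$ once $\kappa N\ge2\theta(\Gamma_L+zr\tau_L+o(1))$. Letting $L\to\infty$ and using (16) gives $\limsup\kappa_*N/\theta\le2\Theta$.

**(f) No test does better.** Fix $0<\lambda<1$. Define $\delta\rho\,dE=\frac12AE_0^3f(s)\,ds$ for $1\le s\le L$, and $\delta\rho=0$ elsewhere. Let $\rho_h$ be flat on 1–2 MeV with integral $\int|\delta\rho|\,dE$, which tends to zero with $T_1$. Compare the hypotheses

$$\kappa=0,\quad\Delta\rho=\rho_0+\rho_h+\lambda\,\delta\rho,$$

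$$\kappa=2\lambda\Theta\theta/N,\quad\Delta\rho=\rho_0+\rho_h-\lambda\,\delta\rho.$$

Both spectra are admissible for small $T_1$. In units of $\theta/T_1$, the magnetic term tends to $2\lambda\Theta/y$ in $L^2$ by dominated convergence. By (11), the difference of the weak terms tends to $-2\lambda W[f\mathbf 1_{s\le L}]$.

Since $f=O(s^{-2})$, the truncation changes $Wf$ by $O(L^{-1/2})$ in norm. By (14), the two recoil spectra are therefore separated by

$$2\lambda\|v\|/r+O(L^{-1/2})+o(1)=2\lambda z+O(L^{-1/2})+o(1)$$

standard deviations. This is less than $2z$ for large $L$ and small $T_1$. By the Neyman–Pearson lemma, no test has both errors at most $\alpha$. Letting $\lambda\to1$ completes the proof of (13). ∎

3\. The optimal weight has worst-case bias $\Gamma\theta$. Its statistical error is $\tau$ times that for a known spectrum. Evaluation of the elementary integrals above gives:

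| $Y$ | $C$ | $D$ | $\lVert v\rVert=zr$ | $\Theta$ | $\Gamma$ | $\tau$ |
|---|---|---|---|---|---|---|
| 4 | 11.31 | 0.143 | 2.19 | 19.0 | 8.4 | 4.85 |
| 9 | 52.54 | 0.447 | 24.2 | 88.2 | 25.4 | 2.59 |
| 25 | 411.2 | 1.117 | 344 | 691 | 116 | 1.67 |

The floor $(p+1)\theta$ has a simple origin. At low energy, a spectral error proportional to $E^{-3}$ produces a weak recoil spectrum proportional to $1/T$. Condition (2) limits its amplitude at $E=E_0$.

## 5 DISCUSSION AND CONCLUSIONS

Consider the window 6–96 keV, close to that of [7]. Here $E_1=42$ keV, $E_2=212$ keV, and the bracket in (9) equals 72.9. We take $N_*=5$ per fission as a representative ON–OFF value.

For comparison, take the usual subtraction of a calculated weak spectrum, followed by a least-squares fit to $1/T$. Neglecting the slow fall of the weak spectrum across the window, a relative error $\epsilon$ gives a false signal

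$$\kappa\simeq\epsilon\,\sigma_0p\,T_1\cdot\tfrac{16}{15}\ln16 .$$

| Method | Knowledge of the spectrum | False $\mu_\nu/\mu_B$ |
|---|---|---|
| Usual subtraction | 7% at all energies | $\simeq7\cdot10^{-12}$ |
| Eq. (8) | Envelope only, at 42–212 keV | $\le3.7\cdot10^{-12}$ |
| Eq. (8) | 7%, only at 42–212 keV | $\le9\cdot10^{-13}$ |

At equal accuracy of the spectrum, the systematic error in $\mu_\nu^2$ falls about sixtyfold. Even with no calculation of the time evolution, it is smaller than that of the usual method with a 7% calculation. Letting the weak normalization float in the usual fit removes only the constant term, and the uncertain slope leaves an error of order $T_1^2$.

To leading order in the threshold, the floor of Theorem 2 is

$$\mu_\nu\simeq1.9\cdot10^{-13}\mu_B\,\Big(\frac A{17\ {\rm MeV}^{-3}}\cdot\frac5N\Big)^{1/2}\Big(\frac{T_1}{6\ {\rm keV}}\Big)^{5/4}. \tag{17}$$

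These results have the following limits.

- **Statistics.** On a flat background, (8) has a statistical error in $\mu_\nu^2$ seven times that of the known-spectrum fit. The gain applies to experiments limited by the spectrum error, and no present limit is changed. Theorem 2 gives the best compromise, but only asymptotically. At 6 keV its finite-threshold corrections need not be small, whereas (9) includes them.
- **Cross sections.** We use tree-level scattering on free electrons. In the stepping approximation [11], binding multiplies both spectra by the same known function of $T$, which can be divided out. Corrections to that approximation and radiative corrections are not bounded here.
- **Detector.** Resolution and efficiency must be included in the weights, and other backgrounds must cancel between ON and OFF. In the example, a relative error $\delta$ in $n_1$ alone imitates $\mu_\nu\simeq3\cdot10^{-11}\sqrt\delta\,\mu_B$.

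In summary, the relaxation found in [2] can be removed from the weak background without using the operating record, up to a remainder of order $T_1^{5/2}$ in $\mu_\nu^2$. Under condition (2), no analysis of the recoil spectrum can reduce the order of this remainder.

## References

[1] A. G. Beda et al., Adv. High Energy Phys. 2012, 350150 (2012).

[2] V. I. Kopeikin, L. A. Mikaelyan, V. V. Sinev, *Search for the neutrino magnetic moment in the non-equilibrium reactor antineutrino energy spectrum*, arXiv preprint (April 1999).

[3] V. Kopeikin, L. Mikaelyan, V. Sinev, arXiv:hep-ph/0308186.

[4] V. I. Kopeikin, L. A. Mikaelyan, arXiv:hep-ph/0508239, Section 2 and Table 1.

[5] L. Périssé et al., Phys. Rev. C 108, 055501 (2023).

[6] Double Chooz Collaboration, arXiv:2510.04869.

[7] H.-B. Li, H. T. Wong, arXiv:hep-ex/0111002.

[8] L. Hayen, arXiv:2406.16081.

[9] D. L. Donoho, Ann. Statist. 22, 238 (1994); A. Goldenshluger, A. Juditsky, A. Nemirovski, Electron. J. Stat. 9, 1645 (2015).

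[10] P. Vogel, J. Engel, Phys. Rev. D 39, 3378 (1989).

[11] V. I. Kopeikin et al., Phys. At. Nucl. 60, 1859 (1997); K. A. Kouzakov, A. I. Studenikin, M. B. Voloshin, arXiv:1101.4878.
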